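# The groupoid model for Nica–Toeplitz and Cuntz–Nica–Pimsner algebras: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rennie, Robertson and Sims attach a groupoid Fell bundle to a compactly aligned product system. Their main theorem identifies its C\*-algebra with the Nica–Toeplitz algebra, and that of its boundary restriction with the Cuntz–Nica–Pimsner algebra. We show that both assertions are false in the stated generality. We give an elementary proof of each in every case where it is true, and we determine those cases. Under the original hypotheses, both assertions hold if the continuous sections are replaced by the elementary sections used to define the bundle.

## 1. Introduction

Let $(G,P)$ be a quasi-lattice ordered group. Let $X$ be a nondegenerate compactly aligned product system over $P$, with coefficient algebra $A$ and left actions $\varphi_p:A\to\mathcal L(X_p)$.

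Rennie, Robertson and Sims [RRS] construct a Fell bundle $\mathscr E$ over the Wiener–Hopf groupoid $\mathcal G$, whose unit space $\Omega$ has a boundary $\partial\Omega$. Each $S\in\mathcal K(X_p,X_q)$ defines a section $f^S$. We write $\Gamma$ for the span of these *elementary sections*. The assignment $x\mapsto f^x$ induces homomorphisms
$$
\Psi:\mathcal{NT}_X\to C^*(\mathcal G,\mathscr E),\qquad
\Pi:\mathcal{NO}_X\to C^*(\mathcal G|_{\partial\Omega},\mathscr E),
$$
the second when all $\varphi_p$ are injective. The main result [RRS, Theorems 5.1 and 5.2] says that both are isomorphisms.

**That statement is false, so it cannot be proved as printed.** For $P=\mathbb N$, $A=\mathbb C$ and $X_1=\ell^2$, the algebra $\mathcal{NT}_X=\mathcal O_\infty$ is simple and $C^*(\mathcal G,\mathscr E)$ is not. Section 5 gives the details, and also a counterexample for $\Pi$.

The error is in the first step of the proof of [RRS, Theorem 5.1], which takes $\Gamma$ to be dense in the continuous sections. Continuous sections can be multiplied by functions in $C(\Omega)$, and the closure of $\Gamma$ need not be stable under this operation.

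We prove two theorems. The first keeps exactly the hypotheses of [RRS].

**Theorem A.** *The assignment $x\mapsto f^x$ identifies $\mathcal{NT}_X$ with the enveloping C\*-algebra of the convolution \*-algebra $\Gamma$. If all $\varphi_p$ are injective, it identifies $\mathcal{NO}_X$ with the enveloping C\*-algebra of the restriction of $\Gamma$ to $\mathcal G|_{\partial\Omega}$.*

The second keeps exactly the conclusions of [RRS]. For $T\in\mathcal L(X_p)$ and $s\in P$, put $\iota_p^s(T)=T\otimes1_{p^{-1}s}$ if $p\le s$, and $\iota_p^s(T)=0$ otherwise. A statement holds *for large $s$* if, for each $q\in P$, there is $t\ge q$ such that it holds for all $s\ge t$.

**Theorem B.**

1. *The map $\Psi$ is always injective. It is an isomorphism if and only if $\varphi_r(A)\subseteq\mathcal K(X_r)$ for all $r\in P$.*

2. *Suppose all $\varphi_p$ are injective. Then $\Pi$ is an isomorphism if and only if, for all $r\in P$, $a\in A$ and $\varepsilon>0$, there are a finite set $F\subseteq P$ and operators $T_p\in\mathcal K(X_p)$ with*
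$$
\Big\|\iota_r^s(\varphi_r(a))-\sum_{p\in F}\iota_p^s(T_p)\Big\|\le\varepsilon
\quad\text{for large }s. \tag{$*$}
$$

Condition $(*)$ holds if the left actions are compact: take $F=\{r\}$ and $T_r=\varphi_r(a)$. It also holds for every $X$ if $P$ is directed: take $F=\{e\}$ and $T_e=a$.

### Previous work and what is new

The algebras $\mathcal{NT}_X$ and $\mathcal{NO}_X$ are due to Fowler [F] and Sims–Yeend [SY]. The only argument I know for the two groupoid isomorphisms is that of [RRS]. It uses the Fock representation, continuity in the inductive limit topology, a construction of convergent sequences in $\partial\Omega$, gauge coactions, and the co-universal theorem of Carlsen–Larsen–Sims–Vittadello [CLSV].

Hossain and Sundar [HS1] obtain a groupoid model, up to Morita equivalence, for reduced algebras of product systems with compact left actions over certain Ore semigroups. In [HS2] they compare it with $\mathscr E$, and they quote the Toeplitz theorem of [RRS] in its original generality. I know of no earlier correction.

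Theorem B(1) has a known analogue. Fowler embeds $\mathcal{NT}_X$ in a twisted semigroup crossed product [F, Theorem 6.3], and equality holds exactly when the left actions are compact [F, KL].

What is new here is the counterexamples, the exact criteria for the groupoid model, and the short proof. The proof uses none of the five tools listed above, no result of [RRS], and no countability assumption. Its main point is that the Cuntz–Nica–Pimsner relation says precisely that elementary sections vanishing on the boundary are sent to zero (Lemma 2).

Several ingredients are familiar. Wick ordering and the extension of representations to adjointable operators come from [F, KL]. Finite pieces of the core are used in [CLSV, RRS]. The argument with maximal filters is in the spirit of [CL, E1]. We prove what we need of these, assuming only basic facts about Hilbert modules and Banach bundles.

## 2. Definitions

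### Product systems

The order on $G$ is given by $g\le h\iff g^{-1}h\in P$. Two elements with a common upper bound have a least one, $g\vee h$. Otherwise we write $g\vee h=\infty$.

Multiplication identifies $X_p\otimes_AX_r$ with $X_{pr}$, including when $p=e$, by nondegeneracy. Thus $S\in\mathcal L(X_p,X_q)$ gives $S\otimes1_r\in\mathcal L(X_{pr},X_{qr})$. We identify $X_p$ with $\mathcal K(X_e,X_p)$. Rank-one operators are then written $yx^*$, and $a\otimes1_r=\varphi_r(a)$.

For $S\in\mathcal L(X_p,X_q)$ and $T\in\mathcal L(X_m,X_n)$, define
$$
S\diamond T=(S\otimes1_u)(T\otimes1_v)\in\mathcal L(X_{mv},X_{qu})
\quad\text{if }p\vee n=pu=nv,
$$
and put $S\diamond T=0$ if $p\vee n=\infty$. *Compact alignment* means that $U\diamond V$ is compact whenever $U\in\mathcal K(X_p)$ and $V\in\mathcal K(X_n)$.

A *representation* $\psi$ of $X$ is multiplicative, is linear on fibres, is a \*-homomorphism on $A$, and satisfies $\psi(x)^*\psi(y)=\psi(\langle x,y\rangle)$ on each fibre. It induces the usual linear contractions on the spaces $\mathcal K(X_p,X_q)$, given by $\psi(yx^*)=\psi(y)\psi(x)^*$. These preserve composition and adjoints.

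The representation is *Nica covariant* if $\psi(U)\psi(V)=\psi(U\diamond V)$ for all $U,V$ as above. The algebra $\mathcal{NT}_X$ is universal for such representations. When all $\varphi_p$ are injective, $\mathcal{NO}_X$ is universal for those that also satisfy, for all finite families $T_p\in\mathcal K(X_p)$,
$$
\sum_p\iota_p^s(T_p)=0\text{ for large }s
\quad\Longrightarrow\quad \sum_p\psi(T_p)=0. \tag{CNP}
$$

For arbitrary compact $S,T$ and Nica covariant $\psi$,
$$
S\diamond T\text{ is compact},\qquad \psi(S)\psi(T)=\psi(S\diamond T). \tag{1}
$$
To see this, factor $S=S'U$ and $T=VT'$ into compact operators, with $U\in\mathcal K(X_p)$ and $V\in\mathcal K(X_n)$. If $p\vee n=\infty$, both sides of the identity vanish. Otherwise
$$
S\diamond T=(S'\otimes1_u)(U\diamond V)(T'\otimes1_v),
$$
which is compact. For compact $R$ with values in $X_{pu}$, we have $\psi(S')\psi(R)=\psi((S'\otimes1_u)R)$, as one sees on rank-one operators. This formula, its adjoint and Nica covariance give (1).

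### The groupoid

Let $\Omega$ be the set of subsets $\omega\subseteq G$ that contain $e$, are hereditary, and are directed. Directed means that $g\vee h$ exists and lies in $\omega$ for all $g,h\in\omega$. This is a closed subset of $\{0,1\}^G$. It contains $\omega_s=\{g:g\le s\}$ for each $s\in P$.

The sets $Z(g)=\{\omega\in\Omega:g\in\omega\}$ are clopen, and $Z(g)\cap Z(h)=Z(g\vee h)$, where $Z(\infty)=\varnothing$. Each $\omega$ is determined by its cofinal subset $\omega\cap P$. By Stone–Weierstrass, the functions $1_{Z(r)}$, $r\in P$, therefore span a dense subalgebra of $C(\Omega)$.

The groupoid is
$$
\mathcal G=\{(g,\omega)\in G\times\Omega:g^{-1}\in\omega\},
\qquad (g,h\omega)(h,\omega)=(gh,\omega).
$$
It is the disjoint union of the compact open bisections $\mathcal G_g=\{g\}\times Z(g^{-1})$. (In [RRS], the symbol $\Omega$ also covers sets not containing $e$, but these do not occur in $\mathcal G$.)

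The boundary $\partial\Omega$ is the closure of the set of elements maximal under inclusion. Translation $Z(g^{-1})\to Z(g)$ is a homeomorphism preserving maximality, so $\partial\Omega$ is invariant.

### The bundle

Put $P_g=P\cap g^{-1}P$. For $\gamma=(g,\omega)\in\mathcal G$, form the Banach direct limit
$$
L_\gamma=\varinjlim_{s\in\omega\cap P_g}\mathcal L(X_s,X_{gs})
$$
along the maps $S\mapsto S\otimes1_r$. Write $i_\gamma(S)$ for the class of $S$. Products and adjoints are computed on representatives at a sufficiently late stage. The fibre $E_\gamma\subseteq L_\gamma$ is the closed span of the classes of compact operators.

For $S\in\mathcal L(X_p,X_q)$, define
$$
f^S(g,\omega)=
\begin{cases}
i_{(g,\omega)}(S)&\text{if }g=qp^{-1}\text{ and }p\in\omega,\\
0&\text{otherwise.}
\end{cases}
$$
Writing convolution as juxtaposition, we have
$$
(f^S)^*=f^{S^*},\qquad f^Sf^T=f^{S\diamond T}. \tag{2}
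$$
The first identity is immediate. For the second, let $T\in\mathcal L(X_m,X_n)$. The convolution has a contributing term at $(qp^{-1}nm^{-1},\omega)$ exactly when $n,p\in nm^{-1}\omega$. This means that $p\vee n=nv$ exists and $mv\in\omega$. Computing the product at stage $mv$ gives $S\diamond T$.

Let $\Gamma_g$ be the span of the $f^S$ with $p\in P_g$ and $S\in\mathcal K(X_p,X_{gp})$. Define $\widetilde\Gamma_g$ in the same way using all adjointable operators. By (1) and (2), both $\Gamma=\bigoplus_g\Gamma_g$ and $\widetilde\Gamma=\bigoplus_g\widetilde\Gamma_g$ are \*-algebras. All direct sums over $G$ are algebraic.

For $f=\sum_{p\in F}f^{S_p}\in\widetilde\Gamma_g$ and $s\in P_g$, write
$$
f[s]:=f(g,\omega_s)=\sum_{p\in F,\ p\le s}S_p\otimes1_{p^{-1}s}
\ \in\mathcal L(X_s,X_{gs}). \tag{3}
$$

The function $\gamma\mapsto\|f(\gamma)\|$ is upper semicontinuous. Indeed, if $\|f(g,\omega)\|<c$, choose $s\in\omega\cap P_g$ above $F\cap\omega$ with $\|f[s]\|<c$. For every $\omega'\in Z(s)$ with $F\cap\omega'=F\cap\omega$, the value $f(g,\omega')$ is the class of $f[s]$, so it has norm less than $c$.

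We now use the standard construction of Banach bundles. A vector space of sections with upper semicontinuous norms and dense values in each fibre determines a unique upper semicontinuous Banach bundle topology making those sections continuous. See [FD, II.13.18], and [BE, §2] for the upper semicontinuous setting.

Applied to $\Gamma$, this gives the bundle $\mathscr E$ of [RRS]. Its operations are continuous because they are bounded and preserve $\Gamma$. The other Fell bundle axioms pass to the direct limits.

From now on, $Y$ denotes either $\Omega$ or $\partial\Omega$, and $\Gamma^Y=\bigoplus_g\Gamma_g^Y$ is the restriction of $\Gamma$ to $\mathcal G|_Y$. A *representation* of a \*-algebra means a \*-homomorphism into the bounded operators on a Hilbert space. Closures of spaces of sections are taken in the supremum norm.

## 3. Proof of Theorem A

Call $F\subseteq P$ *$\vee$-closed* if it contains every join of two of its elements that exists. Every finite subset of $P$ lies in a finite $\vee$-closed set. For finite $\vee$-closed $F$, put
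$$
B_F=\Big\{\sum_{p\in F}f^{T_p}:T_p\in\mathcal K(X_p)\Big\}.
$$

**Lemma 1.**

(a) *The coefficients of $f=\sum_{p\in F}f^{S_p}\in\widetilde\Gamma_g$ are determined by $f$.*

(b) *Each $B_F$ is a C\*-algebra in the supremum norm.*

(c) *Let $D$ be $\Gamma^Y$ or $\widetilde\Gamma$. Every representation of $D$ is contractive on each $D_g$ for the supremum norm, and so extends to a representation of $\bigoplus_g\overline{D_g}$.*

*Proof.* The system (3) is triangular:
$$
S_s=f[s]-\sum_{p\in F,\ p<s}S_p\otimes1_{p^{-1}s}\qquad(s\in F).
$$
Induction gives $\|S_s\|\le2^{|F|}\|f\|_\infty$. This proves (a) and shows that $B_F$ is complete. By (1) and (2), $B_F$ is a \*-subalgebra of the C\*-algebra $\prod_\omega L_{(e,\omega)}$. This proves (b).

If $f\in\Gamma_g^Y$, then $f^*f$ lies in some $B_F|_Y$. This is a homomorphic image of $B_F$, hence a C\*-algebra. Every representation $L$ therefore satisfies
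$$
\|L(f)\|^2=\|L(f^*f)\|\le\|f^*f\|_\infty=\|f\|_\infty^2.
$$
For $\widetilde\Gamma$, use the same argument with adjointable coefficients in the definition of $B_F$. ∎

**Lemma 2.** *Suppose all $\varphi_p$ are injective. For $f\in\widetilde\Gamma_e$ and $c\ge0$,*
$$
\|f|_{\partial\Omega}\|_\infty\le c
\quad\Longleftrightarrow\quad
\|f[s]\|\le c\text{ for large }s.
$$

*Proof.* If $T\in\mathcal L(X_p)$ and $T\otimes1_r=0$, then $\varphi_r(\langle Tx,Tx\rangle)=0$ for all $x$, so $T=0$. The connecting homomorphisms $\mathcal L(X_p)\to\mathcal L(X_{pr})$ are therefore isometric.

Write $f=\sum_{p\in F}f^{T_p}$. The norm of $f(e,\omega)$ can be computed at the join of $\{e\}\cup(F\cap\omega)$, so it depends only on $F\cap\omega$. Hence
$$
U=\{\omega:\|f(e,\omega)\|\le c\}
$$
is clopen. We must show that $\partial\Omega\subseteq U$ if and only if $\omega_s\in U$ for large $s$.

If $\omega$ is maximal, the compact sets $Z(r)$, $r\in\omega\cap P$, form a downward directed family with intersection $\{\omega\}$. Thus every neighbourhood of $\omega$ contains one of them. Note also that $\omega_s\in Z(r)$ if and only if $s\ge r$.

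Suppose $\partial\Omega\subseteq U$, and let $q\in P$. By Zorn's lemma there is a maximal $\omega\supseteq\omega_q$. Choose $r\in P$ with $Z(r)\subseteq U\cap Z(q)$. Then $r\ge q$, and $\omega_s\in U$ for all $s\ge r$.

Suppose instead that $\partial\Omega\not\subseteq U$. The open set $\Omega\setminus U$ contains a maximal element, hence some $Z(q)$ with $q\in P$. Then $\omega_s\notin U$ for all $s\ge q$. ∎

*Proof of Theorem A.* Let $\psi$ be a Nica covariant representation of $X$. By Lemma 1(a), the formula
$$
L(f^S)=\psi(S) \tag{4}
$$
defines a linear map on $\Gamma$. By (1) and (2), it is a representation.

Conversely, given a representation $L$ of $\Gamma$, put $\psi(x)=L(f^x)$. We have $x\diamond y=xy$, and $x^*\diamond y=\langle x,y\rangle$ when $x,y$ lie in the same fibre. So (2) shows that $\psi$ is a representation of $X$. Equation (4) holds for rank-one operators by (2), and for all compact operators by Lemma 1(c). Applying (2) again gives Nica covariance.

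Thus representations of $\Gamma$ correspond to Nica covariant representations of $X$. This is the first assertion.

Now suppose all $\varphi_p$ are injective. Let $J=\bigoplus_gJ_g$ be the kernel of the restriction map $\Gamma\to\Gamma^{\partial\Omega}$. If $f\in J_g$, then $f^*f\in J_e$. Hence $L$ kills $J$ if and only if it kills $J_e$. Lemma 2 with $c=0$ gives
$$
J_e=\Big\{\sum_pf^{T_p}\in\Gamma_e:\ \sum_p\iota_p^s(T_p)=0\text{ for large }s\Big\}.
$$
So $L(J_e)=0$ is exactly condition (CNP). This is the second assertion. ∎

## 4. Proof of Theorem B

Let $C_g$ be the Banach space of continuous sections of $\mathscr E$ over $\mathcal G_g\cap\mathcal G|_Y$. Then $C_e$ is a C\*-algebra, and $C=\bigoplus_gC_g$ is the algebra of compactly supported continuous sections over $\mathcal G|_Y$.

By definition, $C^*(\mathcal G|_Y,\mathscr E)$ is the completion of $C$ with respect to the representations bounded by
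$$
\|f\|_I=\max\Big\{\sup_{\omega\in Y}\sum_g\|f(g,\omega)\|,\ \sup_{\omega\in Y}\sum_g\|f^*(g,\omega)\|\Big\}.
$$
The following facts are known in greater generality; see [HH, Theorem 2.16] and [E2, Chapter 17]. In our setting they have a short direct proof.

**Lemma 3.** *Every representation of $C$ is bounded by $\|\cdot\|_I$. Moreover, $\|f_g\|_\infty\le\|f\|_{C^*}$ for $f=\sum_gf_g\in C$.*

*Proof.* Let $L$ be a representation and put $b_g=L(f_g)$. Polar decomposition gives
$$
|\langle b_g\xi,\eta\rangle|\le
\langle|b_g|\xi,\xi\rangle^{1/2}\langle|b_g^*|\eta,\eta\rangle^{1/2}.
$$
Summing and applying Cauchy–Schwarz, we obtain
$$
\|L(f)\|^2\le\Big\|\sum_g|b_g|\Big\|\,\Big\|\sum_g|b_g^*|\Big\|.
$$
The first sum is the image of $\sum_g(f_g^*f_g)^{1/2}\in C_e$, whose value at $\omega$ has norm at most $\sum_g\|f(g,\omega)\|$. Since $L$ is contractive on $C_e$, the first factor is at most $\|f\|_I$. The same argument for $f^*$ bounds the second factor.

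For the last assertion, let $C$ act by left convolution on the Hilbert $C_e$-module obtained by completing $C$ for $\langle\xi,\eta\rangle=\sum_h\xi_h^*\eta_h$. The action is bounded because $\xi_h^*f_g^*f_g\xi_h\le\|f_g\|_\infty^2\,\xi_h^*\xi_h$. For a contraction $k\in C_e$,
$$
\|f_gk\|_\infty\le\|\langle fk,fk\rangle\|^{1/2}\le\|f\|_{C^*}.
$$
Now let $k$ run through an approximate unit of $C_e$. ∎

By Theorem A, the maps $\Psi$ and $\Pi$ exist and are the homomorphisms
$$
\Theta_Y:C^*(\Gamma^Y)\to C^*(\mathcal G|_Y,\mathscr E)
$$
induced by the inclusion $\Gamma^Y\subseteq C$. Here $C^*(\Gamma^Y)$ is the enveloping C\*-algebra.

To compare $\Gamma^Y$ with $C$, let $S\in\mathcal K(X_p,X_{gp})$. Multiplying $f^S(g,\omega)$ by $1_{Z(r)}(\omega)$ gives $f^{S\otimes1_u}$ if $p\vee r=pu$, and gives zero if $p\vee r=\infty$. In particular, $f^{\varphi_r(a)}=1_{Z(r)}f^a$ is a continuous section.

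Every element of $C_g$ can be approximated near each point by an element of $\Gamma_g^Y$. A partition of unity, together with the density of $\operatorname{span}\{1_{Z(r)}\}$ in $C(\Omega)$, therefore gives
$$
C_g=\overline{\operatorname{span}}\,\big\{f^{S\otimes1_u}|_{\mathcal G|_Y}:
p\in P_g,\ S\in\mathcal K(X_p,X_{gp}),\ u\in P\big\}. \tag{5}
$$

**Proposition 4.** *The following are equivalent.*

(i) *$\Theta_Y$ is an isomorphism.*

(ii) *$\Theta_Y$ is surjective.*

(iii) *$f^{\varphi_r(a)}|_Y\in\overline{\Gamma_e^Y}$ for all $r\in P$ and $a\in A$.*

*Proof.* Clearly (i) implies (ii). Under (ii), each element of $C_e$ is a C\*-norm limit of elements of $\Gamma^Y$. By Lemma 3, it is the uniform limit of their components of degree $e$. This gives (iii).

Assume (iii). The operators $yax^*$, with $y\in X_{gp}$, $a\in A$ and $x\in X_p$, span a dense subspace of $\mathcal K(X_p,X_{gp})$. By (2),
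$$
f^{(yax^*)\otimes1_u}=f^y\,f^{\varphi_u(a)}\,f^{x^*}.
$$
Thus (iii) and (5) give $C_g=\overline{\Gamma_g^Y}$ for every $g$. In particular, $\Theta_Y$ has dense range.

By Lemma 1(c), every representation of $\Gamma^Y$ extends to $C$. By Lemma 3, it then extends to $C^*(\mathcal G|_Y,\mathscr E)$. Hence $\Theta_Y$ is isometric, which proves (i). ∎

### The criterion for $\Pi$

Apply Lemma 2 to $f^{\varphi_r(a)}-\sum_pf^{T_p}$ with $c=\varepsilon$. It shows that condition (iii) for $Y=\partial\Omega$ is exactly $(*)$. This proves Theorem B(2).

### The criterion for $\Psi$

If every $\varphi_r(a)$ is compact, then $f^{\varphi_r(a)}\in\Gamma_e$. Hence $\Psi$ is an isomorphism by Proposition 4.

Conversely, assume (iii) for $Y=\Omega$, and fix $r$, $a$ and $\varepsilon>0$. Choose a finite $\vee$-closed set $F\ni r$ and $f\in B_F$ with $\|f-f^{\varphi_r(a)}\|_\infty<\varepsilon$. Consider the homomorphism of C\*-algebras
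$$
\rho:B_F\to\bigoplus_{s\in F,\ s<r}\mathcal L(X_s),\qquad \rho(h)=(h[s])_s.
$$
Since $f^{\varphi_r(a)}[s]=0$ for $s<r$, we have $\|\rho(f)\|<\varepsilon$. So there is $h=\sum_{p\in F}f^{T_p}\in\ker\rho$ with $\|f-h\|_\infty<\varepsilon$.

The triangular system (3) forces $T_p=0$ for $p<r$, and thus $h[r]=T_r$. Evaluating at $\omega_r$ gives $\|\varphi_r(a)-T_r\|<2\varepsilon$. Since $T_r$ is compact and $\varepsilon$ is arbitrary, $\varphi_r(a)$ is compact.

### Injectivity of $\Psi$ in general

Let $\psi$ be a Nica covariant representation on a Hilbert space $H$. Given $S\in\mathcal L(X_p,X_q)$, choose a bounded net of compact operators $S_\lambda$ converging pointwise to $S$. One such net is $Se_\lambda$, where $(e_\lambda)$ is an approximate unit of $\mathcal K(X_p)$.

The bounded net $\psi(S_\lambda)$ vanishes on $(\psi(X_p)H)^\perp$. For $x\in X_p$ and $\xi\in H$,
$$
\psi(S_\lambda)\psi(x)\xi=\psi(S_\lambda x)\xi\longrightarrow\psi(Sx)\xi.
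$$
So the net converges strongly to an operator $\widetilde\psi(S)$ that depends only on $S$.

The map $\widetilde\psi$ is linear and extends $\psi$. It preserves adjoints because $e_\lambda S^*\to S^*$ pointwise. If $T_\mu\to T$ is another such net, then $S_\lambda\diamond T_\mu$ is a bounded net of compact operators converging pointwise to $S\diamond T$. Taking strong limits in (1) gives
$$
\widetilde\psi(S)\widetilde\psi(T)=\widetilde\psi(S\diamond T).
$$

By Lemma 1, the assignment $f^S\mapsto\widetilde\psi(S)$ defines a representation of $\bigoplus_g\overline{\widetilde\Gamma_g}$. This algebra contains $C$, by (5) with $Y=\Omega$. Lemma 3 now gives a representation of $C^*(\mathcal G,\mathscr E)$ that sends $f^x$ to $\psi(x)$.

Thus every representation of $\mathcal{NT}_X$ factors through $\Psi$, so $\Psi$ is injective. This completes the proof of Theorem B. ∎

When $(*)$ fails, Proposition 4 shows that $\Pi$ is not surjective. We make no claim about its injectivity in that case.

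## 5. Counterexamples to the original statement

Let $H=\ell^2(\mathbb N)$, with orthonormal basis $(\xi_n)$. Let $P$ be a free monoid inside the corresponding free group. Put $A=\mathbb C$ and $X_p=H^{\otimes|p|}$, where $|p|$ is word length and multiplication is the tensor product.

This product system is nondegenerate and has injective left actions. It is compactly aligned because two elements of $P$ with a common upper bound are comparable. So it satisfies all the hypotheses of [RRS].

**Example 5 (one generator).** Here $\mathcal{NT}_X$ is the universal C\*-algebra generated by a sequence of isometries with orthogonal ranges. This is $\mathcal O_\infty$, which is simple [C].

We have $\Omega=\{\omega_0,\omega_1,\dots\}\cup\{\mathbb Z\}$ and $\partial\Omega=\{\mathbb Z\}$. The point $\omega_0$ is isolated, and $E_{(0,\omega_0)}=\mathbb C$. The section equal to $1$ at $(0,\omega_0)$ and zero elsewhere is therefore continuous. By Lemma 3, it is a nonzero element of $C^*(\mathcal G,\mathscr E)$.

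Restriction to the boundary kills this section but does not kill $f^{1_A}$. Hence $C^*(\mathcal G,\mathscr E)$ is not simple, and it is not even abstractly isomorphic to $\mathcal{NT}_X$. This disproves [RRS, Theorem 5.1].

**Example 6 (two generators $\alpha,\beta$).** Let $N$ be $\mathcal{NT}_X$ or $\mathcal{NO}_X$, with universal representation $j$. Let $v_n$ and $w_n$ be the images under $j$ of $\xi_n\in X_\alpha$ and $\xi_n\in X_\beta$ respectively. These are isometries.

If $x\in X_p$ and $p\ne e$, then $j(x)^*v_n\to0$ and $j(x)^*w_n\to0$ in norm. For elementary tensors, this follows from the weak convergence $\xi_n\to0$ and the relation $j(X_\alpha)^*j(X_\beta)=0$. The general case follows by density.

By (1), $N$ is densely spanned by $1$ and the elements $j(y)j(x)^*$ in which $x$ or $y$ has degree different from $e$. Consequently,
$$
v_n^*zv_n-w_n^*zw_n\longrightarrow0\qquad\text{for every }z\in N. \tag{6}
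$$

Now let $\mathscr F$ be *any* Fell bundle over $\mathcal G|_Y$. Let $\Theta:N\to C^*(\mathcal G|_Y,\mathscr F)$ be a nonzero homomorphism that sends each $j(X_p)$ into the continuous sections supported on $\mathcal G_p$. Then $k=1_{Z(\alpha)}\Theta(1)$ is a continuous section.

The bisections $\mathcal G_\alpha$ and $\mathcal G_\beta$ have the disjoint ranges $Z(\alpha)$ and $Z(\beta)$. Hence $k\Theta(v_n)=\Theta(v_n)$ and $k\Theta(w_n)=0$. For every $n$, it follows that
$$
\Theta(v_n)^*k\,\Theta(v_n)-\Theta(w_n)^*k\,\Theta(w_n)=\Theta(1)\ne0.
$$
By (6), $k$ is not in the range of $\Theta$.

In particular, $\Pi$ is not surjective, which disproves [RRS, Theorem 5.2]. The example also shows that no other Fell bundle over the same groupoid can restore either isomorphism while preserving degrees.

## References

[BE] A. Buss and R. Exel, *Fell bundles over inverse semigroups and twisted étale groupoids*, J. Operator Theory 67 (2012), 153–205.

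[C] J. Cuntz, *Simple C\*-algebras generated by isometries*, Comm. Math. Phys. 57 (1977), 173–185.

[CL] J. Crisp and M. Laca, *Boundary quotients and ideals of Toeplitz C\*-algebras of Artin groups*, J. Funct. Anal. 242 (2007), 127–156.

[CLSV] T. M. Carlsen, N. S. Larsen, A. Sims and S. T. Vittadello, *Co-universal algebras associated to product systems, and gauge-invariant uniqueness theorems*, Proc. London Math. Soc. 103 (2011), 563–600.

[E1] R. Exel, *Inverse semigroups and combinatorial C\*-algebras*, Bull. Braz. Math. Soc. 39 (2008), 191–313.

[E2] R. Exel, *Partial Dynamical Systems, Fell Bundles and Applications*, Amer. Math. Soc., 2017.

[F] N. J. Fowler, *Discrete product systems of Hilbert bimodules*, Pacific J. Math. 204 (2002), 335–375.

[FD] J. M. G. Fell and R. S. Doran, *Representations of \*-Algebras, Locally Compact Groups, and Banach \*-Algebraic Bundles*, Academic Press, 1988.

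[HH] R. D. Holkar and M. A. Hossain, *C\*-algebras of Fell bundles over étale groupoids*, arXiv:2309.14018.

[HS1] M. A. Hossain and S. Sundar, *Reduced C\*-algebras of product systems: an $E_0$-semigroup and a groupoid perspective*, arXiv:2507.20319.

[HS2] M. A. Hossain and S. Sundar, *Some remarks on reduced C\*-algebras of semigroup dynamical systems and product systems*, arXiv:2604.03668.

[KL] B. K. Kwaśniewski and N. S. Larsen, *Nica–Toeplitz algebras associated with product systems over right LCM semigroups*, arXiv:1706.04951.

[RRS] A. Rennie, D. Robertson and A. Sims, *Groupoid Fell bundles for product systems over quasi-lattice ordered groups*, arXiv:1501.05476. Statements and numbering refer to the arXiv text.

[SY] A. Sims and T. Yeend, *C\*-algebras associated to product systems of Hilbert bimodules*, J. Operator Theory 64 (2010), 349–376.
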